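\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\HH}{HH}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
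\newcommand{\m}{\mathfrak{m}}
\newcommand{\cg}{\mathbf{c}}
\newcommand{\g}{\mathbf{g}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[One category, infinitely many cluster algebras]{Categorification of infinitely many cluster algebras by a single category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $\Hom$-finite $2$-Calabi-Yau category does not determine the cluster algebra that it categorifies. We give a generalized cluster category of rank five whose cluster-tilting objects have neither loops nor $2$-cycles, and have quivers in infinitely many mutation classes. Thus derived equivalence of Ginzburg algebras does not imply mutation equivalence of quivers, even for non-degenerate Jacobi-finite potentials. The new objects are obtained by mutating three summands at once, an operation which follows the Fomin-Zelevinsky rule for a skew-symmetrizable matrix although no group acts. The same mechanism yields a cluster algebra with a group action which folds in infinitely many inequivalent ways, and an upper cluster algebra with cluster structures of infinitely many mutation types.
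\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras and cluster categories}
A cluster algebra without coefficients, as defined by Fomin and Zelevinsky \cite{FoZe02}, is given by a mutation class of skew-symmetrizable matrices. In the skew-symmetric case, this is a mutation class of quivers without loops and $2$-cycles. Much of what is known about these algebras comes from $2$-Calabi-Yau categories. In such a category $\Cr$, a cluster-tilting object $T$ has a quiver $Q_T$, and mutation of objects lifts mutation of quivers as long as no loop or $2$-cycle appears \cite{BuMaReReTo06}, \cite{GeLeSc06}, \cite{BuIyReSc09}. One then says that $\Cr$ categorifies the cluster algebra of $Q_T$.

Amiot \cite{Am09} attached a category of this kind to every Jacobi-finite quiver with potential. Keller and Yang \cite{KeYa11} proved that mutation in the sense of Derksen, Weyman and Zelevinsky \cite{DeWeZe08} changes neither this category nor the derived category of the Ginzburg algebra. The basic problem in the Morita theory of cluster categories is the converse (see \cite{Am11} for a survey of these categories). At the level of quivers it reads as follows.

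\begin{qu}\label{question}
Let $\Cr$ be a $\Hom$-finite $2$-Calabi-Yau category whose cluster-tilting objects have neither loops nor $2$-cycles. Are the quivers of all its cluster-tilting objects mutation equivalent? In other words, does $\Cr$ determine its cluster algebra?
\end{qu}

The answer is positive if one of the quivers is acyclic and $\Cr$ is algebraic, by the theorem of Keller and Reiten \cite{KeRe08} together with \cite{BuMaReReTo06}. It is also positive for weighted projective lines \cite{FuGe21}. In these cases all cluster-tilting objects are related by mutations. Plamondon \cite{Pl13} observed that this last property fails for the Markov quiver, which comes from the once-punctured torus. Yurikusa \cite{Yu20} showed that, among surfaces, it fails only for the closed ones with one puncture, and that there are then exactly two components. These are exchanged by the suspension, so they have the same quivers. Likewise, Zhou \cite{Zh20} found two inequivalent cluster structures on the Markov cluster variety, with the same matrix. To our knowledge, question \ref{question} has remained open. The aim of this article is to answer it negatively.

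\subsection{Mutation of a block}
In Demonet's categorification of skew-symmetrizable cluster algebras \cite{De11}, a finite group acts on $\Cr$ and one mutates a whole orbit of summands at once. We replace the orbit by a copy of the Markov quiver. Its three summands can be mutated simultaneously by a construction of Iyama and Yoshino \cite{IyYo08}, and they turn out to behave like an orbit of \emph{four} vertices.

Let $\Omega$ be the matrix of a quiver with a distinguished vertex $1$. Let $\widehat\Omega$ be the quiver obtained by gluing a Markov quiver at this vertex, and let $D$ be the diagonal matrix with entry $4$ at the vertex $1$ and $1$ elsewhere. We prove (see proposition \ref{start} and theorem \ref{block}):

\begin{thmA}
Suppose that $\Omega$ is acyclic. There is a Jacobi-finite potential on $\widehat\Omega$ whose cluster category $\Cr$ has the following properties.
\begin{enumerate}
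\item No cluster-tilting object of $\Cr$ has a loop or a $2$-cycle.
\item If $D\Omega'$ is obtained from the skew-symmetrizable matrix $D\Omega$ by a sequence of mutations, then $\widehat{\Omega'}$ is the quiver of a cluster-tilting object of $\Cr$.
\end{enumerate}
\end{thmA}

The first point includes the objects which cannot be reached by ordinary mutations. It is proved by means of Connes' operator on Hochschild homology.

\subsection{Applications}
Let $Q(a,b,c)$ be the following quiver, where the letters are numbers of arrows:
$$\xymatrix@R=.5cm{
u \ar[dr]^{a} & & 2 \ar@<.4ex>[dd] \ar@<-.4ex>[dd] \\
 & 1 \ar[dl]^{b} \ar@<.4ex>[ur] \ar@<-.4ex>[ur] & \\
v \ar[uu]^{c} & & 3. \ar@<.4ex>[ul] \ar@<-.4ex>[ul]
}$$
The matrices of two cluster-tilting objects are always congruent over $\Z$, so linear algebra cannot separate them. We use instead the smallest degree of a cluster variable for the grading defined by the kernel. This gives our main result (see theorem \ref{main} and corollary \ref{ginzburg}):

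\begin{thmB}
For $\widehat\Omega = Q(1,1,0)$, the category $\Cr$ has cluster-tilting objects with quivers
$$Q(1,1,0),\quad Q(1,1,4),\quad Q(3,11,128),\quad Q(373,47741,71229444),\quad \dots$$
and no two quivers of this infinite sequence are mutation equivalent. They carry non-degenerate Jacobi-finite potentials whose Ginzburg algebras are all derived equivalent.
\end{thmB}

In particular, the mutation graph of $\Cr$ has infinitely many connected components, even up to auto-equivalences.

Question \ref{question} has an analogue for the construction of \cite{De11}: does the folded cluster algebra depend on the invariant cluster from which one starts? It does not in affine type \cite{AnLe22}. We show (see theorem \ref{folding}):

\begin{thmC}
There is a skew-symmetric cluster algebra of rank eight, with an action of $\Gamma = \Z/4\Z$, having infinitely many $\Gamma$-stable clusters whose folded matrices are pairwise not mutation equivalent. No sequence of orbit mutations starting from these clusters creates a $\Gamma$-loop or a $\Gamma$-$2$-cycle.
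\end{thmC}

Finally, the Langlands duals of these folded matrices give (see theorem \ref{upper}):

\begin{thmD}
There are infinitely many skew-symmetrizable $5\times 5$ matrices, pairwise not mutation equivalent, whose upper cluster algebras over $\C$ are all isomorphic.
\end{thmD}

We do not settle the conjecture that all cluster-tilting modules over a preprojective algebra of Dynkin type are related by mutations. Remark \ref{preproj} explains why our construction cannot occur there.

\section{Cluster-tilting objects without loops and $2$-cycles}

The ground field is $\C$, paths are composed from left to right, and $[x]_+ = \max(x,0)$. The matrix of a quiver has as entry $B_{ij}$ the number of arrows $i \to j$ minus the number of arrows $j \to i$. The mutation $B' = \mu_k(B)$ of a skew-symmetrizable matrix is given by
$$B'_{ij} = \begin{cases} -B_{ij} & \text{if } k \in \{i,j\}, \\ B_{ij} + B_{ik}[B_{kj}]_+ + [-B_{ik}]_+B_{kj} & \text{else.}\end{cases}$$
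Mutation equivalence allows permutations of the indices.

\subsection{Definitions and first properties}
Let $(Q,W)$ be a quiver with potential whose complete Jacobian algebra $A$ is finite dimensional. Its complete Ginzburg dg algebra $\Pi$ is topologically generated by the arrows $\alpha$ in degree $0$, reversed arrows $\alpha^*$ in degree $-1$ and loops $t_i$ in degree $-2$, with
$$d\alpha^* = \partial_\alpha W, \qquad d\Big(\sum_i t_i\Big) = \sum_\alpha (\alpha\alpha^* - \alpha^*\alpha).$$
The \emph{cluster category} $\Cr$ is the quotient of $\per\Pi$ by the dg modules of finite total dimension. An object of $\per \Pi$ is \emph{silting} if it has no self-extensions in positive degrees and generates $\per\Pi$ as a thick subcategory.

\begin{thm}[\cite{Am09}, \cite{KeYa11}, {\cite[\S 5]{IyYa18}}]\label{amiot}
\leavevmode
\begin{enumerate}
\item The category $\Cr$ is algebraic, triangulated, $\Hom$-finite, Krull-Schmidt and $2$-Calabi-Yau. The image of $\Pi$ is a cluster-tilting object with endomorphism algebra $A$.
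\item Every cluster-tilting object $T$ of $\Cr$ is the image of a silting object $\widetilde T$ of $\per\Pi$ such that $\End_{\per \Pi}(\widetilde T) \simeq \End_\Cr(T)$.
\end{enumerate}
\end{thm}

\begin{nt}
Cluster-tilting objects $T = \bigoplus_i T_i$ are supposed basic. The arrows $i \to j$ of $Q_T$ correspond to irreducible morphisms $T_i \to T_j$ of $\add T$, and $B(T)$ is the matrix of $Q_T$. A \emph{module} is a linear functor from $\add T$ to finite dimensional vector spaces. The top of the projective module $\Cr(T_i,-)$ is denoted by $S_i$, so that $\dim\Ext^1(S_i,S_j)$ is the number of arrows $i \to j$. The ideal of morphisms which factor through $\add U$ is denoted by $[U]$.
\end{nt}

Let $J$ be a set of vertices of $Q_T$ and $U = \bigoplus_{i \notin J} T_i$. For $j \in J$, complete a minimal left $\add U$-approximation of $T_j$ to a triangle
\begin{equation}\label{triangle}
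T_j \to U_j \to T'_j \to T_j[1],
\end{equation}
and put $\mu_J(T) = U \oplus \bigoplus_{j \in J} T'_j$. Let $G$ be the square matrix whose $j$-th column, in the basis $([T_i])_i$ of the split Grothendieck group of $\add T$, is $[U_j] - [T_j]$ if $j \in J$ and $[T_j]$ otherwise. Note that $G^2 = 1$. The first two points below are due to Iyama and Yoshino, and the third to Palu.

\begin{thm}[{\cite[\S\S 4, 5]{IyYo08}}, \cite{Pa09}]\label{iy}
\leavevmode
\begin{enumerate}
\item The $T'_j$ are indecomposable and $\mu_J(T)$ is a cluster-tilting object.
\item For $i, j \in J$, one has $\Cr(T'_i,T'_j)/[U] \simeq \Cr(T_i,T_j)/[U]$.
\item One has $B(\mu_J(T)) = G\,B(T)\,G^t$.
\end{enumerate}
\end{thm}

\begin{lem}\label{ext2}
If $Q_T$ has no loop at $i$ and no arrow $j \to i$, then $\Ext^2(S_i,S_j) = 0$.
\end{lem}

\begin{proof}
By \cite[theorem 5.3]{IyYo08}, there are exchange triangles
$$T_i \to E \to T_i^* \to T_i[1] \quad\text{and}\quad T_i^* \to E' \to T_i \to T_i^*[1].$$
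As there is no loop at $i$, the summands of $E'$ correspond to the arrows ending at $i$, and every radical morphism of $\add T$ starting at $T_i$ factors through $E$. Since $T$ is rigid, the triangles give an exact sequence of modules
$$\Cr(E',-) \to \Cr(E,-) \to \Cr(T_i,-) \to S_i \to 0.$$
Hence $\Ext^2(S_i,S_j)$ is a subquotient of $S_j(E') = 0$.
\end{proof}

\subsection{Connes' operator}
For a dg algebra $\Lambda$, denote by $\beta: \HH_0(\Lambda) \to \HH_1(\Lambda)$ Connes' operator. It is functorial in $\Lambda$. Moreover, if $\Lambda'$ is the derived endomorphism algebra of a generator of $\per\Lambda$, there is an isomorphism $\HH_*(\Lambda') \simeq \HH_*(\Lambda)$ commuting with $\beta$ \cite{Ke98}.

Suppose that $\Lambda$ is concentrated in non-positive degrees and let $H = H^0(\Lambda)$. Then $\HH_0(\Lambda) = H/[H,H]$, and $\beta$ sends the class of $x \in \Lambda^0$ to the class of $1 \otimes x$ in the normalized Hochschild complex. For $x,y,z \in \Lambda^0$ one has, modulo boundaries,
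\begin{equation}\label{leibniz}
x \otimes yz \equiv xy \otimes z + zx \otimes y.
\end{equation}

\begin{prop}\label{noloops}
Suppose that $W$ is a finite linear combination of cycles, and that $A/[A,A]$ is spanned by $W$ and the idempotents of the vertices. Then no cluster-tilting object of $\Cr$ has a loop or a $2$-cycle.
\end{prop}

\begin{proof}
We first show that $\beta$ vanishes on $\HH_0(\Pi) = A/[A,A]$. If $e$ is an idempotent, (\ref{leibniz}) gives $1 \otimes e \equiv 2\,e \otimes e$ and $e \otimes e \equiv 2\, e \otimes e$, so $\beta(e) = 0$. It also gives
$$1 \otimes W \equiv \sum_\alpha \partial_\alpha W \otimes \alpha.$$
The total differential of $\sum_\alpha \alpha^* \otimes \alpha$ has two components. Up to sign, they are $\sum_\alpha \partial_\alpha W \otimes \alpha$ and $\sum_\alpha(\alpha\alpha^* - \alpha^*\alpha)$. The second one is the boundary of $\sum_i t_i$. Hence the first one is a boundary too, and $\beta(W) = 0$.

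Let now $T$ be a cluster-tilting object. Write $\End_\Cr(T) = P/I$, where $P$ is the path algebra of its Gabriel quiver, $\m$ is the ideal of arrows and $I \subset \m^2$. The algebra $\bar E = P/(I + \m^3)$ is graded by the length of paths. Let $\widetilde T$ be as in theorem \ref{amiot}. Its derived endomorphism algebra is quasi-isomorphic to its truncation $\Lambda$ in non-positive degrees, so $\beta$ vanishes on $\HH_0(\Lambda)$. The morphism $\Lambda \to \End_\Cr(T) \to \bar E$ is surjective on $\HH_0$. Therefore $\beta$ vanishes on $\HH_0(\bar E)$.

Let $\varepsilon$ be the derivation of $\bar E$ which multiplies a homogeneous element by its degree. The formula $x \otimes y \mapsto x\,\varepsilon(y)$ defines a map $\HH_1(\bar E) \to \HH_0(\bar E)$ which sends $\beta(x)$ to $\varepsilon(x)$. Thus every homogeneous element of positive degree of $\bar E$ lies in $[\bar E,\bar E]$.

The commutators of degree $1$ are spanned by the arrows which are not loops, so there are no loops. By lemma \ref{ext2}, $\Ext^2(S_i,S_i) = 0$ for every $i$. According to \cite{Bo83}, this means that $e_iIe_i \subset I\m + \m I \subset \m^3$. Hence there is a well-defined linear form on the degree $2$ part of $\bar E$ which takes the value $1$ on the cycles of length $2$ and the value $0$ on the other paths of length $2$. It vanishes on commutators, so it is zero, and there are no $2$-cycles.
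\end{proof}

\begin{rem}
The last paragraph follows the argument of \cite{GeLeSc06} and \cite{De11}, where Lenzing's theorem on algebras of finite global dimension plays the role of $\beta$. The relation between the class of a potential and cyclic homology is studied in \cite{VdB15} and \cite{HuKe24}.
\end{rem}

\subsection{The Markov quiver}
This quiver has vertices $1,2,3$, read modulo $3$, and arrows $\alpha_j: j \to j+1$ for $j \in \Z/6\Z$. We endow it with Labardini-Fragoso's potential \cite{La09}
$$W_0 = \alpha_1\alpha_5\alpha_3 + \alpha_4\alpha_2\alpha_6 - \alpha_1\alpha_2\alpha_3\alpha_4\alpha_5\alpha_6,$$
and we denote by $A_0$ its complete Jacobian algebra.

\begin{prop}[\cite{La12}, see also \cite{Pl13}]\label{ladkani}
The algebra $A_0$ is symmetric, and $\alpha_j\alpha_{j+4}\alpha_{j+5} = 0$ in $A_0$ for all $j$. A basis of $A_0$ is formed by the three idempotents, the thirty paths $\alpha_j\alpha_{j+1}\cdots\alpha_{j+r}$ with $0 \leq r \leq 4$, and the three cycles $\alpha_j\alpha_{j+1}\cdots\alpha_{j+5}$ with $j = 1,2,3$.
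\end{prop}

\begin{cor}\label{markov}
One has $\dim e_iA_0e_j = 4$ for all $i,j$. The space $A_0/[A_0,A_0]$ is spanned by $W_0$ and the idempotents.
\end{cor}

\begin{proof}
The first point is read on the basis. Modulo commutators, the basis cycle $\alpha_j\alpha_{j+1}\alpha_{j+2}$ equals $\alpha_{j+2}\alpha_j\alpha_{j+1} = 0$, and the three cycles of length $6$ have the same class $z$. The relations $\alpha_1\partial_{\alpha_1}W_0 = \alpha_4\partial_{\alpha_4}W_0 = 0$ show that both cubic terms of $W_0$ have class $z$. So the class of $W_0$ is $z + z - z = z$.
\end{proof}

\section{Categorification of a skew-symmetrizable mutation}

Let $K$ be a finite set which contains $1$ but neither $2$ nor $3$. Put $d_1 = 4$ and $d_k = 1$ for $k \in K\setminus\{1\}$, and let $D$ be the corresponding diagonal matrix.

\begin{df}
Let $\Omega$ be a skew-symmetric integer matrix indexed by $K$. The quiver $\widehat\Omega$ is the union of the quiver of $\Omega$ and of the Markov quiver, which have the vertex $1$ in common. For $k \in K$, the skew-symmetric matrix $\nu_k(\Omega)$ is defined by $D\,\nu_k(\Omega) = \mu_k(D\Omega)$.
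\end{df}

Thus $\nu_k$ changes the signs in row $k$ and column $k$, and replaces any other entry by
\begin{equation}\label{nu}
\Omega_{ij} + d_k\left(\Omega_{ik}[\Omega_{kj}]_+ + [-\Omega_{ik}]_+\Omega_{kj}\right).
\end{equation}

\begin{df}
A cluster-tilting object $T$ is \emph{of type $\Omega$} if $Q_T = \widehat\Omega$ and
$$\dim \Cr(T_i,T_j)/[V] = 4 \quad \text{for } i,j \in \{1,2,3\}, \qquad \text{where } V = \bigoplus_{l \notin \{1,2,3\}} T_l.$$
\end{df}

\begin{prop}\label{start}
Suppose that $\Omega$ is acyclic. Then $(\widehat\Omega,W_0)$ is Jacobi-finite. Its cluster category has a cluster-tilting object of type $\Omega$, and no cluster-tilting object with a loop or a $2$-cycle.
\end{prop}

\begin{proof}
A path which leaves $\{1,2,3\}$ never comes back, and the other vertices lie on no cycle. Hence the Jacobian algebra $A$ is finite dimensional, $eAe = A_0$ for $e = e_1+e_2+e_3$, and $A/[A,A]$ is spanned by $A_0$ and the idempotents. One concludes by corollary \ref{markov}, theorem \ref{amiot} and proposition \ref{noloops}.
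\end{proof}

\begin{thm}\label{block}
Let $T$ be a cluster-tilting object of type $\Omega$, where $\Omega$ is not necessarily acyclic, and let $k \in K$. Put $J = \{1,2,3\}$ if $k = 1$ and $J = \{k\}$ otherwise. Then $\mu_J(T)$ is of type $\nu_k(\Omega)$.
\end{thm}

\begin{proof}
Write $B = B(T)$, $T' = \mu_J(T)$ and $B' = B(T')$. In both cases, $k$ is the only vertex of $J$ which can have neighbours outside $J$.

Let us compute the triangles (\ref{triangle}). For $j \in J$, the module $N_j = \Cr(T_j,-)/[U]$ is supported on $J$, and $S_k$ occurs $d_k$ times among its composition factors. For $k = 1$, this is part of the definition of the type, and otherwise $N_k = S_k$. As
$$\Cr(U_j,-) \to \Cr(T_j,-) \to N_j \to 0$$
is a minimal projective presentation, the multiplicity of $T_i$ in $U_j$ is $\dim\Ext^1(N_j,S_i)$, for $i \notin J$.

If $B_{ki} \leq 0$, there is no arrow from $J$ to $i$ and this number vanishes. If $B_{ki} > 0$, there is no arrow from $i$ to $J$. By lemma \ref{ext2}, both $\Hom(-,S_i)$ and $\Ext^2(-,S_i)$ then vanish on the modules supported on $J$. So $\Ext^1(-,S_i)$ is exact on these modules, and the multiplicity is $d_kB_{ki}$. Therefore
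$$[U_j] = \sum_{i \notin J} d_k[B_{ki}]_+\,[T_i] \qquad \text{for every } j \in J.$$

Let $(f_i)$ be the standard basis of row vectors and $s = \sum_{j \in J} f_j$. The rows of $G$ are $-f_j$ for $j \in J$, and $f_i + d_k[B_{ki}]_+\,s$ for $i \notin J$. One has $f_jBs^t = 0$ for $j \in J$, and $f_iBs^t = B_{ik}$ for $i \notin J$. By theorem \ref{iy}, for $j,j' \in J$ and $i,i' \notin J$,
$$B'_{jj'} = B_{jj'}, \qquad B'_{ij} = -B_{ij}, \qquad B'_{ii'} = B_{ii'} + d_k\left(B_{ik}[B_{ki'}]_+ + [-B_{ik}]_+B_{ki'}\right).$$
By (\ref{nu}), this is the matrix of $\widehat{\nu_k(\Omega)}$. Here and in what follows, $\Cr$ is one of the categories of proposition \ref{start}, so that $Q_{T'}$ has neither loops nor $2$-cycles and is determined by its matrix.

It remains to check the condition on dimensions. If $k = 1$, it follows from theorem \ref{iy} (2). Suppose that $k \neq 1$, and let $V_0$ be the sum of the $T_l$ with $l \notin \{1,2,3,k\}$. In $Q_T$, all arrows between $k$ and $\{1,2,3\}$ have the same direction. So a path between two vertices of $\{1,2,3\}$ which passes through $k$ also passes through a vertex of $V_0$. The same holds in $Q_{T'}$. Hence the ideals $[V_0 \oplus T_k]$ and $[V_0 \oplus T'_k]$ both coincide with $[V_0]$ on $\add(T_1\oplus T_2 \oplus T_3)$.
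\end{proof}

\begin{rem}\label{preproj}
By \cite{GeLeSc06}, the endomorphism algebra $E$ of any cluster-tilting module over a preprojective algebra of Dynkin type has finite global dimension. By Lenzing's theorem, its radical is then contained in $[E,E]$. This property passes to quotients, and it fails for $A_0$, whose symmetrizing form does not vanish on the socle. So $A_0$ is never a quotient of such an $E$.
\end{rem}

\section{Applications}

\subsection{An invariant of mutation classes}
We treat together two matrices $M_w$, for $w \in \{4,2\}$, each with a row vector $n$ such that $nM_w = 0$:
$$M_4 = \begin{pmatrix} 0&2&-2\\ -2&0&2\\ 2&-2&0\end{pmatrix},\ \ n = (1,1,1); \qquad M_2 = \begin{pmatrix} 0&2&-1\\ -2&0&1\\ 4&-4&0\end{pmatrix},\ \ n = (2,2,1).$$
In both cases $\mu_k(M_w) = -M_w$ for every $k$.

\begin{nt}
For integers $a,b,c \geq 0$, let $B = B_w(a,b,c)$ be the matrix indexed by $(1,2,3,u,v)$ whose upper left block is $M_w$, with
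$$B_{u1} = -B_{1u} = a, \qquad B_{1v} = -B_{v1} = b, \qquad B_{vu} = -B_{uv} = c,$$
and zeros elsewhere. Thus $B_4(a,b,c)$ is the matrix of $Q(a,b,c)$.
\end{nt}

Up to exchanging the names $u$ and $v$, one has
\begin{equation}\label{thin}
\mu_u B_w(a,b,c) = B_w(ac-b,a,c), \qquad \mu_v B_w(a,b,c) = B_w(b,bc-a,c),
\end{equation}
whenever the new parameters are non-negative.

Let $B$ be a skew-symmetrizable matrix and $\kappa$ an integer row vector such that $\kappa B = 0$. Setting $\deg x_i = \kappa_i$ makes the cluster algebra $\Ar(B)$ graded, and all cluster variables are homogeneous (see \cite{Gr15}). In each seed, the vector of degrees lies in the left kernel of the exchange matrix. A mutation replaces $\kappa_k$ by $-\kappa_k$ plus a combination of the other degrees, so it preserves their greatest common divisor. It also preserves the rank of the matrix. Therefore the following number depends only on the mutation class of $B$.

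\begin{df}
Suppose that $B$ has corank $1$, and let $\kappa$ be a primitive vector of its left kernel. We denote by $\delta(B)$ the minimum of $|\deg z|$ over all cluster variables $z$ of $\Ar(B)$.
\end{df}

To compute it we use $\g$-vectors \cite{FoZe07}. A cluster monomial with $\g$-vector $(g_i)$ has degree $\sum_i \kappa_ig_i$. Recall the following facts, valid for all skew-symmetrizable matrices.

\begin{thm}\label{gvectors}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{GrHaKeKo18}, \cite{NaZe12})} The $\g$-vectors of a cluster form a basis of the lattice. If the initial seed is mutated at $k$, the $\g$-vector of a cluster monomial becomes
$$g'_k = -g_k, \qquad g'_i = g_i + [B_{ik}]_+g_k - B_{ik}\min(g_k,0) \quad (i \neq k).$$
\item \textup{(\cite{CaLi20}; the idea goes back to Muller \cite{Mu16})} Let $J$ be a set of indices. The restriction to $J$ of the $\g$-vector of a cluster monomial of $\Ar(B)$ is the $\g$-vector of a cluster monomial of $\Ar((B_{ij})_{i,j \in J})$.
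\end{enumerate}
\end{thm}

\begin{df}
A triple $(a,b,c)$ is \emph{reduced} if $1 \leq a \leq b$, $\gcd(a,b) = 1$, $c$ is even and $c \geq \max(4,2b)$.
\end{df}

\begin{prop}\label{delta}
If $(a,b,c)$ is reduced, then $B = B_w(a,b,c)$ has corank $1$ and $\delta(B) = a$. Moreover, all cluster variables of $\Ar(B)$ have degrees of the same sign.
\end{prop}

\begin{proof}
The submatrix indexed by $\{2,3,u,v\}$ is invertible, and
$$\kappa = (cn_1,\ cn_2,\ cn_3,\ bn_1,\ an_1)$$
satisfies $\kappa B = 0$. So the corank is $1$. As $c$ is even and $\gcd(a,b) = 1$, the vector $\kappa/n_1$ is primitive. We grade $\Ar(B)$ by $\kappa$. Since $\deg x_v = an_1$, it is enough to prove that $\deg z \geq an_1$ for every cluster variable $z$.

Define $(s_m)_{m \in \Z}$ by $s_0 = b$, $s_1 = a$ and $s_{m-1} + s_{m+1} = cs_m$. One has $s_0 \geq s_1$ and $s_2 = ac-b \geq s_1$. As $c \geq 2$, it follows by induction that the sequence is non-decreasing when $m$ moves away from $1$. Hence $s_m \geq a$ for all $m$. By (\ref{thin}), every seed obtained by mutating only at $u$ and $v$ has matrix $B_w(s_{m+1},s_m,c)$ for some $m$, up to exchanging $u$ and $v$. Its vector of degrees lies in the kernel and has the same first three coordinates as $\kappa$, so it equals
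$$(cn_1,\ cn_2,\ cn_3,\ s_mn_1,\ s_{m+1}n_1).$$

By theorem \ref{gvectors} (2), the coordinates $(g_u,g_v)$ of the $\g$-vector of $z$ form the $\g$-vector of a cluster monomial of the rank two algebra indexed by $\{u,v\}$. By theorem \ref{gvectors} (1), they transform under mutations at $u$ and $v$ exactly as in that algebra. So $g_u \geq 0$ and $g_v \geq 0$ in one of the above seeds. We now compute in this seed:
$$\deg z = c\,h + n_1(s_mg_u + s_{m+1}g_v), \qquad \text{where } h = n_1g_1+n_2g_2+n_3g_3.$$

By theorem \ref{gvectors} (2) again, $h$ is the degree of a cluster monomial of $\Ar(M_w)$ for the grading $n$. In this algebra, a mutation changes the matrix into its opposite and does not change the vector of degrees. So all its cluster variables have positive degree. Hence $h \geq 1$, unless $g_1 = g_2 = g_3 = 0$. As the $\g$-vector of $z$ is not zero, the integers $h$, $g_u$, $g_v$ are non-negative and not all zero. Finally $\deg z \geq \min(c,an_1) = an_1$.
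\end{proof}

\begin{lem}\label{growth}
Let $(a,b,c)$ be reduced and $w \in \{2,4\}$. Put
$$a' = ac-b, \qquad b' = a'c-a, \qquad \varphi_w(a,b,c) = (a',\ b',\ wa'b'-c).$$
Then $\varphi_w(a,b,c)$ is reduced and $a' \geq 2a$. Moreover, two mutations of the form $(\ref{thin})$ lead from $B_w(a,b,c)$ to $B_w(b',a',c)$.
\end{lem}

\begin{proof}
As $b \leq c/2$, one has $a' \geq ac/2 \geq 2a$. Then $b' \geq (c-1)a' \geq \max(a',c)$. So the even number $wa'b'-c$ is at least $4b'-b' \geq \max(4,2b')$. Also $\gcd(a',b') = \gcd(a',a) = \gcd(b,a) = 1$. For the last assertion, apply the first formula of (\ref{thin}) twice.
\end{proof}

\subsection{Cluster categories and Ginzburg algebras}
Let $(a_m,b_m,c_m) = \varphi_4^m(1,1,4)$ and $Q_m = Q(a_m,b_m,c_m)$ for $m \geq 0$. Put also $Q_{-1} = Q(1,1,0)$.

\begin{thm}\label{main}
Let $\Cr$ be the cluster category of $(Q_{-1},W_0)$. No cluster-tilting object of $\Cr$ has a loop or a $2$-cycle. For every $m \geq -1$, there is a cluster-tilting object of $\Cr$ with quiver $Q_m$. These quivers are pairwise not mutation equivalent.
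\end{thm}

\begin{proof}
Write $Q(a,b,c) = \widehat{\Omega(a,b,c)}$, with $K = \{1,u,v\}$. As $\Omega(1,1,0)$ is acyclic, proposition \ref{start} gives the first assertion and an object of type $\Omega(1,1,0)$. The operations $\nu_u$ and $\nu_v$ act on the triples as in (\ref{thin}). By (\ref{nu}), if $c \leq 4ab$, then
$$\nu_1\Omega(a,b,c) = \Omega(b,a,4ab-c)$$
up to exchanging $u$ and $v$. So $\nu_1$ leads from $(1,1,0)$ to $(1,1,4)$ and, with the notation of lemma \ref{growth}, from $(b',a',c)$ to $\varphi_4(a,b,c)$. By induction, theorem \ref{block} provides an object of type $\Omega(a_m,b_m,c_m)$ for every $m \geq 0$.

By lemma \ref{growth} and proposition \ref{delta}, the sequence $\delta(Q_m) = a_m$ is positive and strictly increasing for $m \geq 0$. The kernel of the matrix of $Q_{-1}$ is spanned by $(0,0,0,1,1)$, so $\delta(Q_{-1}) = 0$.
\end{proof}

\begin{ex}
Let $T$ be the initial object, with quiver $Q(1,1,0)$. For $J = \{1,2,3\}$, the triangles (\ref{triangle}) are $T_j \to T_v^{\oplus 4} \to T'_j \to T_j[1]$. The object $T_u \oplus T_v \oplus T'_1 \oplus T'_2 \oplus T'_3$ has quiver $Q(1,1,4)$. This single step already answers question \ref{question}.
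\end{ex}

For the next corollary, which is not used afterwards, recall the theorem of Van den Bergh \cite{VdB15}. Let $\Lambda$ be a pseudo-compact dg algebra concentrated in non-positive degrees, augmented over a product of copies of $\C$, whose augmentation ideal is its radical. If $\Lambda$ is homologically smooth and $3$-Calabi-Yau in the pseudo-compact sense, then it is quasi-isomorphic to the complete Ginzburg algebra of a reduced quiver with potential.

\begin{cor}\label{ginzburg}
Each $Q_m$ has a non-degenerate Jacobi-finite potential whose complete Ginzburg algebra is derived equivalent to that of $(Q_{-1},W_0)$.
\end{cor}

\begin{proof}
Let $T$ be a cluster-tilting object with quiver $Q_m$. Represent its lift $\widetilde T$ by a minimal perfect dg module, and let $\Lambda$ be the truncation of its dg endomorphism algebra in non-positive degrees. This algebra is pseudo-compact and, by minimality, its quotient by its radical is $\C^5$. It is derived Morita equivalent to $\Pi$, hence smooth and $3$-Calabi-Yau. So it is quasi-isomorphic to a complete Ginzburg algebra. The corresponding Jacobian algebra is $H^0(\Lambda) = \End_\Cr(T)$, which is finite dimensional with quiver $Q_m$. The corresponding cluster category is equivalent to $\Cr$. By \cite{KeYa11}, each iterated mutation of this quiver with potential has the quiver of a cluster-tilting object of $\Cr$, and so has no $2$-cycles.
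\end{proof}

\subsection{Actions of groups}
Let $\widetilde Q(a,b,c)$ be the quiver with vertices $1,2,u,v$ and $O = \{p,p',r,r'\}$, having two arrows $1 \to 2$, a path $2 \to i \to 1$ for each $i \in O$, and, as before, $a$ arrows $u \to 1$, $b$ arrows $1 \to v$ and $c$ arrows $v \to u$. The group $\Gamma = \Z/4\Z$ acts by permuting $O$ cyclically.

Following \cite{De11}, the \emph{folded matrix} has entries $\sum_{i \in \mathbf{i}} B_{ij}$, where $\mathbf{i}$ is an orbit and $j$ is any vertex of a second orbit. Here it is $B_2(a,b,c)$. All vertices outside $O$ are fixed, so the vertices of $O$ have the same arrows to each of them. This property is preserved by orbit mutations, which therefore never create an arrow inside $O$ nor a path of length two between vertices of $O$. In other words, no $\Gamma$-loop or $\Gamma$-$2$-cycle ever appears.

In this quiver, the analogue of the mutation of a block is a sequence of ordinary mutations which breaks the symmetry and then restores it. A similar use of a covering of the Markov quiver is made in \cite{Zh20}. Let $\sigma$ be the permutation $(p\,p')(r\,r')$, and let $\cg_i$ denote the $\cg$-vectors with respect to the initial seed.

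\begin{lem}\label{sequence}
Let $a,b \geq 1$ and $0 \leq c \leq 2ab$. Mutate $\widetilde Q(a,b,c)$ successively at
$$p,p',\ 1,\ 2,\ p,p',\ 2,\ r,r',\ 1,\ 2,\ r,r',\ 1.$$
The result is $\widetilde Q(b,a,2ab-c)$, up to exchanging $u$ and $v$. Before this exchange,
$$\cg_j = -e_{\sigma j} \ \ (j \neq u,v), \qquad \cg_u = e_u, \qquad \cg_v = e_v + b\Big(2e_1+2e_2+\sum_{i \in O} e_i\Big).$$
The group $\Gamma$ permutes transitively the four final cluster variables indexed by $O$, and fixes the other four.
\end{lem}

\begin{proof}
The symmetries $p \leftrightarrow p'$ and $r \leftrightarrow r'$ are preserved when the mutations are grouped as below, and $B_{pp'} = B_{rr'} = 0$ throughout. The successive matrices are given by the following table, in which $B_{u\bullet}$ stands for $(B_{u1},B_{u2},B_{up},B_{ur})$, and similarly for $v$.
$$\begin{array}{c|c|rrrrrr|c|c|c}
\text{step} & \text{at} & B_{12} & B_{1p} & B_{1r} & B_{2p} & B_{2r} & B_{pr} & B_{u\bullet}/a & B_{v\bullet}/b & B_{uv} \\ \hline
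0 & & 2 & -1 & -1 & 1 & 1 & 0 & (1,0,0,0) & (-1,0,0,0) & -c \\
1 & p,p' & 0 & 1 & -1 & -1 & 1 & 0 & (1,0,0,0) & (-1,0,0,0) & -c \\
2 & 1 & 0 & -1 & 1 & -1 & 1 & -1 & (-1,0,1,0) & (1,0,0,-1) & ab-c \\
3 & 2 & 0 & -1 & 1 & 1 & -1 & 0 & (-1,0,1,0) & (1,0,0,-1) & ab-c \\
4 & p,p' & -2 & 1 & 1 & -1 & -1 & 0 & (1,0,-1,0) & (1,0,0,-1) & ab-c \\
5 & 2 & 2 & -1 & -1 & 1 & 1 & 0 & (1,0,-1,0) & (1,0,0,-1) & ab-c \\
6 & r,r' & 0 & -1 & 1 & 1 & -1 & 0 & (1,0,-1,0) & (1,-2,0,1) & ab-c \\
7 & 1 & 0 & 1 & -1 & 1 & -1 & 1 & (-1,0,-1,1) & (-1,-2,0,2) & ab-c \\
8 & 2 & 0 & 1 & -1 & -1 & 1 & 0 & (-1,0,-1,1) & (-1,2,0,0) & ab-c \\
9 & r,r' & -2 & 1 & 1 & -1 & -1 & 0 & (1,0,-1,-1) & (-1,2,0,0) & ab-c \\
10 & 1 & 2 & -1 & -1 & 1 & 1 & 0 & (-1,0,0,0) & (1,0,0,0) & 2ab-c
\end{array}$$
A mutation at $k$ adds $[\epsilon B_{kj}]_+\cg_k$ to $\cg_j$ for $j \neq k$, where $\epsilon$ is the sign of $\cg_k$, and changes $\cg_k$ into its opposite. This gives:
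$$\begin{array}{c|c|c|c|c}
\text{step} & \cg_1 & \cg_2 & \cg_p & \cg_r \\ \hline
1 & e_1+e_p+e_{p'} & e_2 & -e_p & e_r \\
2 & -e_1-e_p-e_{p'} & e_2 & e_1+e_{p'} & e_r \\
3 & -e_1-e_p-e_{p'} & -e_2 & e_1+e_{p'} & e_2+e_r \\
4 & e_1 & -e_2 & -e_1-e_{p'} & e_2+e_r \\
5 & e_1 & e_2 & -e_1-e_2-e_{p'} & e_r \\
6 & e_1+e_r+e_{r'} & e_2 & -e_1-e_2-e_{p'} & -e_r \\
7 & -e_1-e_r-e_{r'} & e_2 & -e_1-e_2-e_{p'} & e_1+e_{r'} \\
8 & -e_1-e_r-e_{r'} & -e_2 & -e_1-e_{p'} & e_1+e_{r'} \\
9 & e_1 & -e_2 & -e_1-e_{p'} & -e_1-e_{r'} \\
10 & -e_1 & -e_2 & -e_{p'} & -e_{r'}
\end{array}$$
The vector $\cg_u$ never changes. The vector $\cg_v$ increases at steps $2$, $6$, $8$, $10$, respectively by $b(e_1+e_p+e_{p'})$, $b(e_r+e_{r'})$, $2be_2$, $be_1$.

The final $\g$-vectors form the basis dual to the $\cg$-vectors \cite{NaZe12}. So they are
$$e_u,\quad e_v,\quad -e_1+2be_v,\quad -e_2+2be_v,\quad -e_i+be_v \ \ (i \in O).$$
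A cluster variable is determined by its $\g$-vector \cite{DeWeZe10}, whence the last assertion.
\end{proof}

\begin{thm}\label{folding}
For $m \geq 0$, let $B^{(m)} = B_2(\varphi_2^m(1,2,4))$. The cluster algebra of $\widetilde Q(1,2,4)$ has a $\Gamma$-stable cluster with folded matrix $B^{(m)}$ for every $m$. These matrices are pairwise not mutation equivalent.
\end{thm}

\begin{proof}
Mutations at $u$ and $v$ are $\Gamma$-equivariant and act on the triples as in (\ref{thin}). Two of them, followed by the sequence of lemma \ref{sequence}, lead from $(a,b,c)$ to $\varphi_2(a,b,c)$. By lemma \ref{growth} and proposition \ref{delta}, $\delta(B^{(m)})$ is strictly increasing.
\end{proof}

\begin{rem}
Let $\pi$ identify the four initial variables indexed by $O$. The question of when the inclusion $\Ar(B) \subset \pi(\Ar(\widetilde B))$ of a folded cluster algebra is an equality is raised in \cite{De11}. For $\widetilde Q(1,2,4)$ it is strict. Indeed, lift the positive grading of proposition \ref{delta}. Lemma \ref{sequence} leads to $\widetilde Q(2,1,0)$ without changing $x_u$ and $x_v$, and one of these two vertices becomes a source. Mutating there gives a cluster variable of negative degree. It is subtraction-free, so its image under $\pi$ is not zero.
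\end{rem}

\subsection{Upper cluster algebras}
We need seeds with coefficients in $\C^*$, obtained by specializing principal coefficients $y_i$ at non-zero complex numbers. In any seed, the exchange relation at $k$ is then, up to a scalar,
$$x_kx'_k = P_k = y^{\cg_k}\prod_i x_i^{[B_{ik}]_+} + \prod_i x_i^{[-B_{ik}]_+}.$$
All matrices below have non-zero columns. The seed is \emph{coprime} if the $P_k$ are pairwise coprime. Two of these binomials can have a common factor only if the corresponding columns are proportional.

Let $R_k = \C[x_k,x'_k,x_i^{\pm1}\ (i \neq k)]$. It is the intersection of the Laurent rings of the seed and of its mutation at $k$. It consists of the Laurent polynomials in which the coefficient of $x_k^{-l}$ is divisible by $P_k^l$ for all $l > 0$. The \emph{upper bound} of the seed is $\bigcap_k R_k$. The following is \cite[theorem 1.5]{BeFoZe05}. We include a proof because our coefficients are specialized.

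\begin{lem}\label{bounds}
If two seeds related by a mutation are both coprime, their upper bounds coincide.
\end{lem}

\begin{proof}
Let $k$ be the direction of the mutation. The ring $R_k$ is common to both seeds. Let $j \neq k$. Then $P_k$ is not a zero divisor in $R_j/(x_j) = \C[x'_j,x_i^{\pm1}\ (i \neq j)]/(P_j)$, since it is a unit there if $B_{jk} \neq 0$, and it is coprime to $P_j$ otherwise. Hence $R_j = R_j[x_j^{-1}] \cap R_j[P_k^{-1}]$. As $R_k \subset R_j[x_j^{-1}]$, one gets $R_k \cap R_j = R_k \cap R_j[P_k^{-1}]$.

Now $R_j[P_k^{-1}] = S[P_j/x_j]$, where $S = \C[x_j,\, x_k^{\pm1},\, (x'_k)^{\pm1},\, x_i^{\pm1}\ (i \neq j,k)]$ is common to both seeds. It remains to see that the two exchange polynomials at $j$ agree modulo $x_j$, up to a unit of $S$. Each one is a unit times $1+\hat y_j$, where $\hat y_j = y^{\cg_j}\prod_i x_i^{B_{ij}}$. The mutation multiplies $\hat y_j$ by $(1+\hat y_k)^{-B_{kj}}$ if $B_{kj} \leq 0$, and by $(1+\hat y_k^{-1})^{-B_{kj}}$ otherwise \cite{FoZe07}. In both cases this factor is $1$ modulo $x_j$.
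\end{proof}

The Langlands dual $B^\vee = -B^t$ satisfies $\mu_k(B^\vee) = \mu_k(B)^\vee$. Denote by $\overline\Ar(B)$ the upper cluster algebra over $\C$, without coefficients.

\begin{thm}\label{upper}
The algebras $\overline\Ar(B^{(m)\vee})$, for $m \geq 0$, are all isomorphic. The matrices $B^{(m)\vee}$ are pairwise not mutation equivalent.
\end{thm}

\begin{proof}
The second assertion follows from theorem \ref{folding}. By proposition \ref{delta}, the left kernel of any matrix mutation equivalent to $B^{(m)}$ is spanned by a vector without zero coordinates. So no two of its rows are proportional, and all seeds of $\Ar(B^{(m)\vee})$ are coprime. By lemma \ref{bounds}, $\overline\Ar(B^{(m)\vee})$ is the upper bound of any of its seeds. In view of lemma \ref{growth}, it is enough to show that $B_2(a,b,c)^\vee$ and $B_2(b,a,2ab-c)^\vee$ have isomorphic upper bounds when $0 < c < 2ab$.

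Consider the seed with quiver $\widetilde Q(a,b,c)$ in which the $y_i$, for $i \in O$, are the four roots of $t^4+1$, and the other $y_i$ are $1$. Let $R$ be its upper bound. The torus $H = \{(t_i) \in (\C^*)^O \mid \prod t_i = 1\}$ acts by $x_i \mapsto t_ix_i$ for $i \in O$. It fixes all exchange polynomials, so it acts on $R$. The invariant Laurent polynomials are those in $x_1,x_2,x_u,x_v$ and $x_3 = \prod_{i \in O} x_i$. For them, the four divisibility conditions at the vertices of $O$ amount to a single condition in the variable $x_3$, with polynomial
$$\prod_{i \in O}(x_1+y_ix_2) = x_1^4+x_2^4.$$
The other exchange polynomials are
$$P_1 = x_3x_u^a + x_2^2x_v^b, \qquad P_2 = x_1^2+x_3, \qquad P_u = x_v^c+x_1^a, \qquad P_v = x_1^b+x_u^c.$$
Hence $R^H$ is the upper bound of $B_2(a,b,c)^\vee$.

We claim that all seeds along the sequence of lemma \ref{sequence} are coprime. The first table shows that two columns $i,j$ are proportional only if $\{i,j\}$ is $\{p,p'\}$ or $\{r,r'\}$, or if $i,j \in O$ at steps $0,1,8,9,10$. They are then equal or opposite. By the second table, $\cg_i-\cg_j$ in the first case, and $\cg_i+\cg_j$ in the second, is of the form $e_l-e_{l'}$ with $l \neq l'$ in $O$. As $y_l \neq y_{l'}$, the polynomials $P_i$ and $P_j$ are coprime.

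There remain the four seeds reached after mutating only $p$, or only $r$, in steps $1,4,6,9$. In each of them, the polynomials at the vertices of $O$ are those of the preceding line of the table, up to scalars. Moreover $|B_{12}| = 1$, and the vertices $1$ and $2$ are adjacent to all of $O$. The vector $B_{u\bullet}/a$ equals respectively
$$(1,0,0,0), \qquad (0,0,\pm1,0), \qquad (1,0,-1,0), \qquad (0,0,-1,\pm1),$$
and the vector $B_{v\bullet}/b$ equals respectively
$$(-1,0,0,0), \qquad (1,0,0,-1), \qquad (1,-1,0,\pm1), \qquad (-1,2,0,0),$$
where $\pm1$ denotes opposite entries at the two vertices of a pair. Since $c \neq 0$, no column indexed outside $O$ is proportional to another column. This proves the claim.

By lemma \ref{bounds}, $R$ is also the upper bound of the final seed. By lemma \ref{sequence}, and since $\prod_{i \in O} y_i = 1$, its coefficients are again the four roots of $t^4+1$ on $O$, and $1$ elsewhere. As $H$ fixes the initial $\hat y_j$, it acts on each cluster variable through the character given by its $\g$-vector. So it acts by $t_{\sigma i}^{-1}$ on the final variable indexed by $i \in O$, and trivially on the other four. The same computation as above shows that $R^H$ is the upper bound of $B_2(b,a,2ab-c)^\vee$.
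\end{proof}

\end{document}
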